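\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\title[Non-convex polyhedra from one measurement]{Non-convex polyhedra in the inverse conductivity problem with one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse conductivity problem with one boundary measurement, and remove the convexity assumption from the known uniqueness theorems for polyhedra. In two and three dimensions, every nonzero current determines a polygonal or polyhedral inclusion among those whose angles are irrational multiples of $\pi$. In every dimension, one current with a suitable singularity determines an arbitrary piecewise constant conductivity together with its polyhedral partition. On an analytic boundary any smooth non-analytic current will do, whereas an analytic one may fail. The tools are expansions at corners, and reflections across faces.
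\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

In electrical impedance tomography a current is applied to the surface of a body and the resulting voltage is recorded. One such experiment cannot determine a general conductivity. A classical question is whether it determines an inclusion with flat faces.

Friedman and Isakov \cite{FI} proved in 1989 that it does for convex polyhedra whose diameter is less than their distance to the boundary. Barcel\'o, Fabes and Seo \cite{BFS} removed the distance condition by choosing a current whose potential has no harmonic continuation across the boundary. In the plane, Seo \cite{Seo} showed that one suitable current determines the convex hull of a polygon, and that two determine the polygon; see also \cite{AI}. Ikehata \cite{Ikehata} reconstructed the convex hull by the enclosure method. Later stability results concern convex polygons and one measurement \cite{LT}, general polygons and two measurements \cite{Hanke}, or polyhedra and the local Dirichlet-to-Neumann map \cite{ABFV}. For finite-dimensional families of coefficients and finitely many measurements, see \cite{AAS,APSS}. To our knowledge it has remained open whether one measurement determines a non-convex polygon or polyhedron.

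A related subject is corner scattering \cite{BPS}, which has been developed for divergence form operators in \cite{CX} and for corners made of several sectors in \cite{RX}. Bl{\aa}sten \cite{B} and Bl{\aa}sten and Lin \cite{BL} proved that a H\"older-continuous non-radiating source vanishes at convex and non-convex corners and edges. They test an energy identity against $\exp(-s\sqrt z)$, which decays in sectors of any opening less than $2\pi$, and they reduce edges to planar corners. If two conductivities give the same measurement, the difference of their potentials is also the field of a non-radiating source. This source is singular at corners, and two different corners can produce the same leading singularity. We therefore apply a classical relation, which we rederive from the identity, to all orders of the corner expansion, and show that two different corners, one of them with an irrational angle, share only finitely many orders.

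For arbitrary angles and junctions we use the vanishing Cauchy data on the faces instead. Continuation by reflection occurs already in \cite{FI,BFS}, and it is the basis of the uniqueness theory for impenetrable polyhedral scatterers \cite{CY,AR,LZ}; see \cite{HRV} for a recent elastic version. Here we reflect the two potentials simultaneously, along branching billiard paths that never leave the region where the two media are not yet known to agree.

\subsection{The mathematical formulation}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary, and let $\Sigma\subset\p\Omega$ be non-empty and relatively open.

\begin{definition}
A conductivity $\sigma$ on $\R^n$ is \emph{polyhedral} if $\sigma=1$ outside a compact subset of $\Omega$, and there are finitely many hyperplanes such that $\sigma$ is a positive constant on each component of their complement.

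A \emph{polyhedral inclusion} is an open set $D$ with $\overline D\subset\Omega$ whose boundary is Lipschitz and lies in finitely many hyperplanes. For $n=2,3$, an \emph{edge point} of $D$ is a point near which $D$ is a sector, respectively the product of a sector and a line, of opening different from $\pi$. We call $D$ \emph{irrational} if all these openings are irrational multiples of $\pi$.
\end{definition}

An inclusion may be non-convex or disconnected, and it may have cavities. A \emph{current} is a real function $g\in L^2(\p\Omega)$ with mean zero. Its potential is the solution $u\in H^1(\Omega)$, unique up to a constant, of
\begin{equation}\label{eq:cond}
\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad \p_\nu u=g\ \text{ on }\p\Omega .
\end{equation}
Two conductivities \emph{give the same measurement} for $g$ if their potentials $u_1,u_2$ can be normalized so that $u_1=u_2$ on $\Sigma$.

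We prove two theorems. The first one allows every current.

\begin{theorem}\label{thm1}
Let $n\in\{2,3\}$ and $0<k\ne1$, and let $D_1,D_2$ be irrational polyhedral inclusions. If the conductivities $1+(k-1)\chi_{D_1}$ and $1+(k-1)\chi_{D_2}$ give the same measurement for one current $g\neq0$, then $D_1=D_2$.
\end{theorem}

The second one allows every polyhedral medium. We call $x_0\in\p\Omega$ a \emph{singular point} of $g$ if there is no function $h$, harmonic in a neighbourhood of $x_0$ in $\R^n$, with $\p_\nu h=g$ almost everywhere on $\p\Omega$ near $x_0$.

\begin{theorem}\label{thm2}
Let $n\ge2$, and let the current $g$ satisfy one of the following conditions.
\begin{enumerate}
\item[(a)] It has a singular point near which $\p\Omega$ and $g$ are $C^\infty$.
\item[(b)] Its singular points cannot be covered by countably many affine subspaces of dimension $n-2$.
\item[(c)] The dimension is $n=2$, and there is a point near which $\p\Omega$ is $C^\infty$ and $g$ is Lipschitz on either side, with different one-sided limits.
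\end{enumerate}
If two polyhedral conductivities $\sigma_1,\sigma_2$ give the same measurement for $g$, then $\sigma_1=\sigma_2$.
\end{theorem}

In Theorem \ref{thm2} the number of cells, their shapes, their junctions and their conductivities are all unknown, and the current does not depend on them. If $\p\Omega$ is real-analytic, then (a) holds for every smooth current that is not real-analytic. In particular it holds for every smooth nonzero current that vanishes on an open set. Piecewise constant currents on two disjoint circular electrodes satisfy (b) on a ball in $\R^3$, and currents of this kind on two arcs satisfy (c) on a disc.

\begin{remark*}
Some condition on $g$ is necessary in Theorem \ref{thm2}, as the appendix shows. The two theorems do not decide whether an analytic current always distinguishes two single inclusions when rational angles are present.
\end{remark*}

Section \ref{sec:plane} contains the energy identity in the plane. In Section \ref{sec:edge} we reduce the dimension and study potentials near corners and edges. Section \ref{sec:reflect} develops the reflection argument, and the theorems are proved in Section \ref{sec:proof}. In Section \ref{sec:app} we give a polygonal medium that a uniform field does not detect.

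\section{Exponential solutions and corners in the plane}\label{sec:plane}

We begin with a standard expansion, valid in every dimension. Call $\sigma$ \emph{conical} if it is positively homogeneous of degree zero and lies between two positive constants. A polyhedral conductivity is conical in a small ball about any point, taken as the origin. A \emph{homogeneous solution} is a real, positively homogeneous $U\in H^1_{loc}(\R^n)$ with $\nabla\cdot(\sigma\nabla U)=0$.

\begin{lemma}\label{lem:exp}
Let $\sigma$ be conical and let $u\in H^1(B_\rho)$ solve $\nabla\cdot(\sigma\nabla u)=0$. There are homogeneous solutions $U_\mu$ of degrees $\mu\ge0$, finitely many in each bounded interval, and a constant $C$, such that for $0<r<\rho$ and $m\ge0$
\begin{equation}\label{eq:exp}
\|U_\mu\|_{L^2(\Sph)}\le C\rho^{-\mu},\qquad
\Big\|u(r\,\cdot)-\sum_{\mu<m}U_\mu(r\,\cdot)\Big\|_{L^2(\Sph)}\le C\Big(\frac r\rho\Big)^m .
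\end{equation}
\end{lemma}

\begin{proof}
The form $\int\sigma|\nabla\varphi|^2$ on $L^2(\Sph,\sigma\,dS)$ has discrete spectrum. Write its eigenvalues as $\mu(\mu+n-2)$ with $\mu\ge0$, and expand $u(r\,\cdot)$ in an orthonormal basis of eigenfunctions. Each coefficient solves an Euler equation whose solutions are $r^\mu$ and $r^{2-n-\mu}$, or $\log r$ if $n=2$ and $\mu=0$. The second solution has infinite energy, so only the first occurs. Parseval's identity gives \eqref{eq:exp}.
\end{proof}

We shall use three consequences. First, a nonzero homogeneous solution has degree $\mu\ge0$, and it is constant if $\mu=0$. Second, the restriction of $u$ to an open cone determines the restriction of each $U_\mu$ to that cone. Third, on an open cone where $\sigma$ is constant the remainder in \eqref{eq:exp} is harmonic. Its derivatives of order $\ell$ are therefore $O(|x|^{m-\ell})$ on closed subcones.

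Now let $n=2$ and $z=x_1+ix_2=re^{i\theta}$. For $-\pi<\alpha<\beta<\pi$ and $0<k\ne1$ put
\begin{equation}\label{eq:sector}
\mathcal K=\{\alpha<\theta<\beta\},\qquad \sigma=1+(k-1)\chi_{\mathcal K},
\end{equation}
and
\[
\gamma=\alpha+\beta,\qquad \psi=\pi-(\beta-\alpha),\qquad \kappa=\frac{k-1}{k+1}.
\]
Let $W=r^\lambda\varphi(\theta)$ be a homogeneous solution with $\lambda>0$. Then $\varphi$ and $\sigma\varphi'$ are continuous and $2\pi$-periodic, and $\varphi''+\lambda^2\varphi=0$ away from $\alpha$ and $\beta$. In particular $W$ vanishes on no open sector unless $W=0$. There is a complex number $c$, the \emph{amplitude} of $W$, such that
\begin{equation}\label{eq:amp}
\varphi(\theta)=
\begin{cases}
\re\big(ce^{i\lambda(\theta-\pi)}\big),&\beta\le\theta\le\pi,\\
\re\big(ce^{i\lambda(\theta+\pi)}\big),&-\pi\le\theta\le\alpha .
\end{cases}
\end{equation}
The next lemma is a classical relation for corner singularities, compare \cite{BFI}. We obtain it from the energy identity of \cite{B,BL}, which treats convex and non-convex sectors alike.

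\begin{lemma}\label{lem:identity}
The amplitude satisfies
\begin{equation}\label{eq:identity}
c\,\sin\pi\lambda=\kappa\,\bar c\,e^{-i\lambda\gamma}\sin\lambda\psi .
\end{equation}
If $W\ne0$, then
\begin{equation}\label{eq:char}
\sin^2\pi\lambda=\kappa^2\sin^2\lambda\psi .
\end{equation}
If moreover $\psi/\pi$ is irrational, then $\lambda\notin\Z$.
\end{lemma}

\begin{proof}
Let $v=\exp(-s\sqrt z)$, with $s>0$ and the principal square root. This function is harmonic in $\mathcal K$ and decays there like $\exp(-\delta\sqrt r)$ for some $\delta>0$. Apply Green's formula to $W$ and $v$ in $\mathcal K\cap\{\varepsilon<r<R\}$. The inner arc contributes $O(\varepsilon^\lambda)$, and the contribution of the outer arc tends to zero as $R\to\infty$. Hence
\begin{equation}\label{eq:green}
\int_{\p\mathcal K}(W\p_\nu v-v\,\p_\nu W)\,dS=0,
\end{equation}
where the derivatives are taken from inside $\mathcal K$.

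On a ray $\theta\in\{\alpha,\beta\}$ we have $\p_\theta v=ir\p_rv$ and $\p_\theta W=k^{-1}r^\lambda\varphi'$, where $\varphi'$ denotes the derivative from outside $\mathcal K$. Moreover
\[
\int_0^\infty r^\lambda\p_rv\,dr=-\lambda\int_0^\infty r^{\lambda-1}v\,dr,\qquad
\int_0^\infty r^{\lambda-1}v\,dr=2\Gamma(2\lambda)s^{-2\lambda}e^{-i\lambda\theta}.
\]
Thus \eqref{eq:green} says that $(i\lambda\varphi+k^{-1}\varphi')e^{-i\lambda\theta}$ takes the same value at $\alpha$ and $\beta$. Insert \eqref{eq:amp} and divide by $i\lambda(k+1)/(2k)$. This gives
\[
ce^{-i\lambda\pi}+\kappa\bar c\,e^{i\lambda\pi-2i\lambda\beta}
=ce^{i\lambda\pi}+\kappa\bar c\,e^{-i\lambda\pi-2i\lambda\alpha},
\]
which is \eqref{eq:identity}. If $W\ne0$, then $c\neq0$, and taking absolute values gives \eqref{eq:char}. For a positive integer $\lambda$, equation \eqref{eq:char} forces $\lambda\psi\in\pi\Z$.
\end{proof}

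One order does not identify a sector. For example, the sectors with $\gamma=0$ and openings $\pi/2$ and $\pi/6$ both satisfy \eqref{eq:identity} with $\lambda=3/4$, $c=1$ and $\kappa=2\cos(3\pi/8)$. The following proposition limits such coincidences.

\begin{proposition}\label{prop:finite}
Let $\mathcal K_1\ne\mathcal K_2$ be sectors as in \eqref{eq:sector}, with the same $k$, where $\mathcal K_2$ may also be empty. Assume that $\psi_1/\pi$ is irrational. Let $\Lambda$ be the set of $\lambda>0$ for which the two conductivities have nonzero homogeneous solutions of degree $\lambda$ that agree near the negative real axis. Then $\Lambda$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:identity}, $\Lambda$ contains no integers. If $\mathcal K_2$ is empty, its homogeneous solutions are harmonic polynomials, so $\Lambda$ is empty. Otherwise the two solutions have the same amplitude, and \eqref{eq:identity} gives
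\[
e^{-i\lambda\gamma_1}\sin\lambda\psi_1=e^{-i\lambda\gamma_2}\sin\lambda\psi_2\ne0,\qquad\lambda\in\Lambda .
\]
If $\gamma_1\ne\gamma_2$, this implies $\lambda(\gamma_1-\gamma_2)\in\pi\Z$. If $\gamma_1=\gamma_2$, then $\psi_1\ne\psi_2$, and either $\lambda(\psi_1-\psi_2)\in2\pi\Z$ or $\lambda(\psi_1+\psi_2)\in\pi+2\pi\Z$. The last alternative cannot occur when $\psi_1+\psi_2=0$. In all cases $\Lambda$ lies in at most two sets of the form $\delta\N$ with $\delta>0$.

By \eqref{eq:char} it remains to show that the sequence
\[
a_m=\sin^2(\pi\delta m)-\kappa^2\sin^2(\psi_1\delta m)
\]
has finitely many zeros. It is a linear recurrence sequence. The Skolem--Mahler--Lech theorem \cite{Lech} states that such a sequence over a field of characteristic zero, if it has infinitely many zeros, vanishes on an infinite arithmetic progression. Suppose that $a_m$ does so.

At least one of $\delta$ and $\psi_1\delta/\pi$ is irrational. If both are, averaging over the progression gives $1/2=\kappa^2/2$, which is false since $|\kappa|<1$. If only one is, pass to a subprogression on which the term with the rational frequency is constant. The other term is not constant there, and $\kappa\ne0$. This is again a contradiction.
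\end{proof}

\section{Corners and edges}\label{sec:edge}

In this section $n\in\{2,3\}$. For $n=3$ we write $x=(x',x_3)$ and $r=|x'|$, and we regard planar conductivities as independent of $x_3$.

\begin{lemma}[Dimension reduction]\label{lem:reduce}
Let $n=3$, let $\sigma$ be conical and independent of $x_3$, and let $U\ne0$ be a homogeneous solution of degree $\mu$. Then $U$ is a polynomial in $x_3$. If its degree in $x_3$ is $m$, its leading coefficient $W(x')$ is a planar homogeneous solution of degree $\lambda=\mu-m$.

Moreover, there is a polynomial $P_{\lambda,m}(r^2,x_3)$, independent of $\sigma$ and monic of degree $m$ in $x_3$, such that $P_{\lambda,m}W$ is a homogeneous solution of degree $\mu$. Consequently $U$ is a finite sum of products of this form.
\end{lemma}

\begin{proof}
Difference quotients and Caccioppoli's inequality show that $\p_3U$ is a homogeneous solution of degree $\mu-1$. Solutions of negative degree vanish, so $U$ is a polynomial in $x_3$. The function $\p_3^mU=m!\,W$ is a solution independent of $x_3$.

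Since $\sigma$ does not depend on $r$, we have $\nabla\cdot(\sigma\nabla(r^{2j}W))=4j(j+\lambda)\sigma r^{2j-2}W$. We may therefore take $P_{\lambda,m}=\sum_{2j\le m}c_jr^{2j}x_3^{m-2j}$, where $c_0=1$ and
\[
4(j+1)(j+1+\lambda)c_{j+1}=-(m-2j)(m-2j-1)c_j .
\]
Subtracting $P_{\lambda,m}W$ from $U$ lowers the degree in $x_3$, and the last claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:ode}
Let $\sigma_1,\sigma_2$ be the conductivities of Proposition \ref{prop:finite}, and let $u_1,u_2$ be $H^1$ solutions of the corresponding equations near $0\in\R^n$. Assume that $u_1=u_2$ near $0$ in $\{|\theta-\pi|<\varepsilon\}$ for some $\varepsilon>0$. Let $X=x_1\p_2-x_2\p_1$. Then there is a nonzero polynomial $p$ such that $p(X)u_1=0$ near $0$, away from the discontinuities of $\sigma_1$.
\end{proposition}

\begin{proof}
Expand $u_1,u_2$ by Lemma \ref{lem:exp}. For each $\mu$, the terms $U^{(1)}_\mu$ and $U^{(2)}_\mu$ agree in $\{|\theta-\pi|<\varepsilon\}$. If $n=2$, every nonzero term therefore has its degree in $\Lambda\cup\{0\}$.

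If $n=3$, let $m$ be the larger of the two degrees in $x_3$. The coefficients $W^{(1)},W^{(2)}$ of $x_3^m$ agree on a sector, so both are nonzero, and their degree $\lambda$ lies in $\Lambda\cup\{0\}$. Subtracting $P_{\lambda,m}W^{(j)}$ from $U_\mu^{(j)}$ preserves the agreement. By induction, $U_\mu^{(1)}$ is a sum of products $P_{\lambda,m}W$ with $\lambda\in\Lambda\cup\{0\}$.

Away from the discontinuities, $X^2+\lambda^2$ annihilates such a product, and $X$ annihilates it if $\lambda=0$. The series converges there locally uniformly with all derivatives. Since $\Lambda$ is finite, we can take $p(t)=t\prod_{\lambda\in\Lambda}(t^2+\lambda^2)$.
\end{proof}

We need a simple way to find edges.

\begin{remark}\label{rem:extreme}
Let $A\subset\R^n$ be a non-empty finite union of compact convex polyhedra with interior, and let $q$ be an extreme point of its convex hull. If $n=2$, then near $q$ the set $A$ lies in a sector of opening less than $\pi$.

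If $n=3$, then near $q$ the set $A$ is a finite union of convex polyhedral cones. The convex hull of these cones contains no line, so it has at least three extreme rays, and each of them belongs to one of the cones. Let $y\ne q$ be a point on such a ray, close to $q$. Near $y$, the set $A$ is invariant under translation along the ray, and its cross-section lies in a sector of opening less than $\pi$. Given any finite family of planes, we can take $y$ so close to $q$ that every plane of the family through $y$ contains the ray.
\end{remark}

\begin{proposition}\label{prop:const}
Let $D$ be an irrational polyhedral inclusion, and let $u$ be a potential for $1+(k-1)\chi_D$. Let $X$ generate the rotations about a point $(n=2)$ or a line $(n=3)$. If $p(X)u=0$ in a component $D'$ of $D$ for some nonzero polynomial $p$, then $u$ is constant in $D'$.
\end{proposition}

\begin{proof}
Let $M$ be the degree of $p$, and assume that $p$ is monic. Take an edge point of $D'$ at which the vector $b$ of the field $X$ has a nonzero component $b'$ transversal to the edge. For $n=2$ this just means $b'=b\ne0$. Move this point to the origin, with the edge along the $x_3$-axis if $n=3$, and expand $u=\sum U_\mu$.

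By Lemma \ref{lem:identity}, a nonzero planar homogeneous solution is constant or has non-integer degree. By Lemma \ref{lem:reduce}, the terms $U_\mu$ with integer $\mu$ are therefore constants if $n=2$, and polynomials in $r^2$ and $x_3$ if $n=3$.

Suppose that $U_\mu\ne0$ for some non-integer $\mu$, and take the least such $\mu$. Since $X-b\cdot\nabla$ has linear coefficients, on closed subcones of $D'$ we have
\[
0=p(X)u=Q+(b\cdot\nabla)^MU_\mu+o(|x|^{\mu-M}),
\]
where $Q$ is a polynomial. As $\mu-M\notin\Z$, restriction to rays shows that $(b\cdot\nabla)^MU_\mu=0$ in the sector occupied by $D'$.

Let $W$ be the leading coefficient of $U_\mu$ in $x_3$, or $W=U_\mu$ if $n=2$. Then $(b'\cdot\nabla)^MW=0$. In the sector, $W=\re(az^\lambda)$ with $a\ne0$ and $\lambda\notin\Z$. Regarding $b'$ as a complex number, we get
\[
(b'\cdot\nabla)^MW=\lambda(\lambda-1)\cdots(\lambda-M+1)\,\re\big(a\,(b')^Mz^{\lambda-M}\big)\not\equiv0 .
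\]
This contradiction shows that only integer degrees occur. Thus, near the edge point, $u$ is constant if $n=2$, and it is invariant under rotations about the edge if $n=3$.

Choose an extreme point $q$ of the convex hull of $\overline{D'}$ at which $X$ does not vanish. If $n=2$, then $q$ is an edge point of the required kind, and $u$ is constant in $D'$ by analyticity.

If $n=3$, Remark \ref{rem:extreme} gives two non-parallel edges of $D'$ issuing from $q$. The field $X$ is affine, and the axis is the only line invariant under its flow. Hence $X$ is transversal to each of the two edges except at one point at most. By the first part and analyticity, the two rotation fields about these edges annihilate $u$ throughout $D'$. Together with their commutator they span all rotation fields about $q$. So $u=a_0+a_1|x-q|^{-1}$ in $D'$, and $a_1=0$ because $u$ has finite energy.
\end{proof}

\section{Reflection across faces}\label{sec:reflect}

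Let $n\ge2$. Let $\sigma_1,\sigma_2$ be polyhedral conductivities that give the same measurement, and normalize the potentials so that $u_1=u_2$ on $\Sigma$. Fix a finite family $\mathcal H$ of hyperplanes that serves for both conductivities. The components of its complement are open and convex, and we call them \emph{cells}. A point that lies on exactly one hyperplane of $\mathcal H$ is a \emph{face point}. It lies between two cells, which we call \emph{adjacent}.

Remove from $\R^n$ the closures of all cells on which $\sigma_1\ne1$ or $\sigma_2\ne1$, and let $G$ be the unbounded component of what remains. Cells contained in $G$ are \emph{outer}, and the others are \emph{inner}. Since $\p\Omega$ is connected, $G$ contains $\R^n\setminus\Omega$, and $G\cap\Omega$ is connected. In particular, the closure of every inner cell lies in $\Omega$. The function $u_1-u_2$ is harmonic in $G\cap\Omega$ and has zero Cauchy data on $\Sigma$. Therefore
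\begin{equation}\label{eq:outer}
u_1=u_2\quad\text{in }G\cap\Omega .
\end{equation}

\begin{lemma}\label{lem:face}
Let $y\in\Omega$ be a face point between cells $C$ and $C'$, and let $R$ be the reflection in the hyperplane through $y$. Let $a,a'$ be the values of $\sigma_j$ in $C,C'$, and let $w,w'$ be the restrictions of $u_j$ to these cells. Then $w$ and $w'$ extend harmonically to a ball about $y$, and in this ball
\begin{align}
w+w\circ R&=w'+w'\circ R,\qquad a(w-w\circ R)=a'(w'-w'\circ R),\label{eq:evenodd}\\
w'&=\frac{a'+a}{2a'}\,w+\frac{a'-a}{2a'}\,w\circ R,\label{eq:T1}\\
w&=\frac{2a'}{a+a'}\,w'+\frac{a-a'}{a+a'}\,w\circ R .\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
On the half ball in $C$, the harmonic function $w-w'\circ R$ has zero trace on the face. Testing the equation against even functions shows that $aw+a'w'\circ R$ has zero normal derivative there. By Schwarz reflection, the first function extends to an odd harmonic function and the second to an even one. This extends $w$ and $w'$, and it gives \eqref{eq:evenodd}. The other two formulas follow by elimination.
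\end{proof}

We now define the \emph{matched} cells. They form the smallest family that contains the outer cells and has the following property: a cell adjacent to a matched cell is matched if $\sigma_1=\sigma_2$ on it. By \eqref{eq:outer}, \eqref{eq:T1} and induction, both $\sigma_1=\sigma_2$ and $u_1=u_2$ hold on the matched cells within $\Omega$. Unmatched cells are inner, and they exist if $\sigma_1\ne\sigma_2$.

Suppose that an unmatched cell $C$ is adjacent to a matched cell $C'$. Then the values $a_1,a_2$ of $\sigma_1,\sigma_2$ on $C$ are different. Write $w_j=u_j|_C$. The right-hand sides in \eqref{eq:evenodd} do not depend on $j$, so
\[
w_1+w_1\circ R=w_2+w_2\circ R,\qquad a_1(w_1-w_1\circ R)=a_2(w_2-w_2\circ R).
\]
Hence, near the face point,
\begin{equation}\label{eq:T3}
w_1=\frac{a_1+a_2}{a_1-a_2}\,w_1\circ R-\frac{2a_2}{a_1-a_2}\,w_2\circ R,
\end{equation}
and the same formula holds with the indices interchanged. It continues $w_1$ and $w_2$ into $C'$ using only their values in $C$.

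Let $\mathcal T$ be the countable group generated by the reflections in the hyperplanes of $\mathcal H$. Put
\[
Z=\bigcup_{\tau\in\mathcal T}\bigcup_{H\in\mathcal H}\tau(H),\qquad
S=\bigcup_{\tau\in\mathcal T}\ \bigcup_{\substack{H,H'\in\mathcal H\\ H\ne H'}}\tau(H\cap H').
\]
Both sets are invariant under $\mathcal T$. The set $Z$ has measure zero, and $S\subset Z$ is a countable union of affine subspaces of dimension $n-2$. For $x\notin Z$, let $\mathcal E_x$ be the linear span of the germs at $x$ of the functions $u_j\circ\tau$, where $j\in\{1,2\}$, $\tau\in\mathcal T$, and $\tau x$ lies in an unmatched cell.

\begin{lemma}\label{lem:ray}
Let $x\notin Z$, let $y\in\R^n$ be different from $x$, and put $\ell(t)=x+t(y-x)$. Assume that $\ell([0,1))$ does not meet $S$. Then every germ in $\mathcal E_x$ continues harmonically along $\ell|_{[0,1)}$.

Moreover, there is $t_*<1$ such that along $\ell|_{[t_*,1)}$ the continuation is a fixed finite sum $\sum_ic_i\,u_{j_i}\circ\tau_i$, where each $\tau_i\ell([t_*,1))$ lies in an unmatched cell $C_i$. If $y\notin Z$, the continuation reaches $y$ and belongs to $\mathcal E_y$.
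\end{lemma}

\begin{proof}
It suffices to treat one germ $u_j\circ\tau$. Since $x\notin Z$, no image of the segment under $\mathcal T$ is contained in a hyperplane of $\mathcal H$.

We construct a tree. A node is a quadruple $(j,\tau,C,t)$ such that $C$ is unmatched and $\tau\ell(t')\in C$ for all $t'>t$ close to $t$. The given germ defines the root, with $t=0$. A node is a leaf if $\tau\ell((t,1))\subset C$.

Otherwise the segment $\tau\ell$ leaves $C$ at a time $t'\in(t,1)$. Since $\ell(t')\notin S$, it does so transversally at a face point, and it enters an adjacent cell $C'$. Let $R$ be the reflection in that face. There are two cases.
\begin{itemize}
\item If $C'$ is unmatched, the children are $(j,\tau,C',t')$ and $(j,R\tau,C,t')$.
\item If $C'$ is matched, the children are $(1,R\tau,C,t')$ and $(2,R\tau,C,t')$.
\end{itemize}
By \eqref{eq:T2} or \eqref{eq:T3}, the function $u_j|_C\circ\tau$ of the node continues past $\ell(t')$ as a linear combination of the functions of its two children.

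We claim that the tree is finite. If not, K\"onig's lemma gives an infinite branch, with isometries $\tau_m$ and strictly increasing times $t_m\to t_\infty\le1$. The broken line $\zeta(t)=\tau_m\ell(t)$, $t_m\le t\le t_{m+1}$, is continuous and has constant speed. It therefore converges to a point $q$ as $t\to t_\infty$.

For some $M$, all points $\zeta(t)$ with $t\ge t_M$ lie in a ball about $q$ that meets only those hyperplanes of $\mathcal H$ which contain $q$. All subsequent reflections fix $q$. Consequently
\[
|\zeta(t)-q|=|\tau_M\ell(t)-q|,\qquad t_M\le t<t_\infty,
\]
and so $\tau_M\ell(t_\infty)=q$. But $\tau_M\ell(t_{M+1})$ lies on a hyperplane of $\mathcal H$ through $q$, and $t_{M+1}<t_\infty$. This hyperplane contains two points of the segment $\tau_M\ell$, hence all of it. This contradiction proves the claim.

Induction from the leaves to the root now gives the continuation, and the leaves give the finite sum. If $y\notin Z$, then each $\tau_iy\in\overline{C_i}$ lies on no hyperplane of $\mathcal H$. It therefore lies in $C_i$, which proves the last statement.
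\end{proof}

\begin{proposition}\label{prop:images}
Assume that $\sigma_1\ne\sigma_2$, and let $x_0\in\p\Omega$. There are a truncated open cone $V\subset G\cap\Omega$ with vertex $x_0$, and finitely many $c_i\in\R$, $j_i\in\{1,2\}$, $\tau_i\in\mathcal T$ and unmatched cells $C_i$, such that $\tau_iV\subset C_i$ and
\begin{equation}\label{eq:images}
u_1=\sum_ic_i\,u_{j_i}\circ\tau_i\quad\text{in }V .
\end{equation}
\end{proposition}

\begin{proof}
Say that a harmonic function on a connected open set $O$ is \emph{of image type} if its germ at some $x\in O\setminus Z$ lies in $\mathcal E_x$. The same then holds at every point of $O\setminus Z$. Indeed, for $x\notin S$, the points $y$ such that the segment $[x,y]$ meets $S$ lie in countably many hyperplanes. Any two points of $O\setminus Z$ can thus be joined in $O$ by a polygonal path that avoids $S$ and has its vertices outside $Z$. Lemma \ref{lem:ray} applies to each side of this path.

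It follows that functions of image type are preserved by linear combinations, by restriction, by harmonic extension, and by composition with elements of $\mathcal T$.

The restriction of $u_1$ to an unmatched cell is of image type. By \eqref{eq:T1}, this property passes across every face of an inner cell. A generic half-line starting in an unmatched cell crosses such faces until it enters an outer cell. Hence $u_1$ is of image type in $G\cap\Omega$.

Since $\Omega$ is Lipschitz, $G\cap\Omega$ contains a truncated convex open cone with vertex $x_0$. For almost every $x$ in this cone, $x\notin Z$ and the segment $[x,x_0)$ avoids $S$. Apply Lemma \ref{lem:ray} with $y=x_0$. Choose a ball $B$ about $\ell(t_*)$ that lies in the cone and satisfies $\tau_iB\subset C_i$ for all $i$. Put
\[
V=\{x_0+t(x-x_0):x\in B,\ 0<t<1\}.
\]
As $C_i$ is open and convex and $\tau_ix_0\in\overline{C_i}$, we have $\tau_iV\subset C_i$. The identity \eqref{eq:images} holds on an open subset of $V$, and so in all of $V$ by analyticity.
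\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $D_1\ne D_2$. Let $A$ be the union of the closures of the unmatched cells. It is a non-empty compact subset of $\Omega$.

Remark \ref{rem:extreme} gives a point $y\in A$ with the following properties. The cells at $y$ are sectors, multiplied by a common line if $n=3$. The unmatched ones lie in a sector of opening less than $\pi$. In particular $D_1$ and $D_2$ agree near $y$ on a sector of opening greater than $\pi$. They do not agree near $y$, because some unmatched cell at $y$ is adjacent to a matched one.

Near $y$, each $D_j$ is empty, the whole space, a half-space, or has $y$ as an edge point. Two sets of the first three kinds that agree on a sector of opening greater than $\pi$ are equal. So we may assume that $y$ is an edge point of $D_1$.

Move $y$ to the origin, and choose coordinates in which the ray $\theta=\pi$ lies in a matched cell. Divide both conductivities by their common value on that cell. Near $0$ they now have the form required in Proposition \ref{prop:ode}, with $k$ possibly replaced by $1/k$.

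That proposition gives $p(X)u_1=0$ near $y$ in a component $D'$ of $D_1$. The function $p(X)u_1$ is harmonic in $D'$, so it vanishes throughout $D'$. By Proposition \ref{prop:const}, $u_1$ is constant in $D'$. Applying \eqref{eq:T1} along a generic half-line, we see that $u_1$ is constant in $G\cap\Omega$. Thus $g=0$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\sigma_1\ne\sigma_2$. In each case we choose a point $x_0\in\p\Omega$ and apply Proposition \ref{prop:images}. Note that the points $q_i=\tau_ix_0\in\overline{C_i}$ are interior points of $\Omega$.

We shall use the following observation. If $u_1$ agrees in $V$, near $x_0$, with a function $h$ that is harmonic in a ball about $x_0$, then $u_1=h$ in $\Omega$ near $x_0$, because $\Omega$ is Lipschitz. In that case $x_0$ is not a singular point of $g$.

\smallskip
\emph{Condition} (b). There is a singular point $x_0\notin S$. Each $q_i$ then lies in $C_i$ or is a face point. By Lemma \ref{lem:face}, every term of \eqref{eq:images} extends harmonically to a neighbourhood of $x_0$. This is a contradiction.

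\smallskip
In the other two cases, let $x_0$ be the point named in the hypothesis, and move it to the origin. Apply Lemma \ref{lem:exp} to $u_{j_i}$ at $q_i$, and insert the expansions in \eqref{eq:images}. We obtain an open cap $\omega\subset\Sph$ and harmonic functions $V_\mu$ on the cone over $\omega$, homogeneous of degrees $\mu\ge0$. There are finitely many degrees in each bounded interval, and $V_0$ is constant. For some $C,\rho>0$ and all $0<r<\rho$, $m\ge0$,
\begin{equation}\label{eq:bdryexp}
\|V_\mu\|_{L^2(\omega)}\le C\rho^{-\mu},\qquad
\Big\|u_1(r\,\cdot)-\sum_{\mu<m}V_\mu(r\,\cdot)\Big\|_{L^2(\omega)}\le C\Big(\frac r\rho\Big)^m .
\end{equation}

\emph{Condition} (a). By boundary regularity for the Neumann problem, $u_1$ is $C^\infty$ in $\overline\Omega$ near $0$. Let $T_m$ be the homogeneous term of degree $m$ in its Taylor series. Comparison with \eqref{eq:bdryexp} shows that $V_\mu=0$ for non-integer $\mu$, and that $V_m=T_m$ on the cone. In particular each $T_m$ is harmonic.

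There is a constant $L$, depending only on $\omega$, such that every homogeneous polynomial $T$ of degree $m$ satisfies
\[
\max_{|x|\le1}|T(x)|\le L^{m+1}\|T\|_{L^2(\omega)} .
\]
To see this, fix a cube inside the intersection of the cone with the unit ball. The $L^2$ norm of $T$ on the cube is bounded by a constant times $\|T\|_{L^2(\omega)}$. Expand $T$ in products of the Legendre polynomials of the cube. On the unit ball these grow at most geometrically with their degree, which gives the inequality.

Hence $\sum T_m$ converges uniformly near $0$ to a harmonic function $h$. Letting $m\to\infty$ in \eqref{eq:bdryexp} gives $u_1=h$ in the cone near $0$. So $0$ is not a singular point, which is a contradiction.

\smallskip
\emph{Condition} (c). Rotate so that the inner normal at $0$ is $i$, and let $f=\re(z\log z)$, with the branch cut along the negative imaginary axis. The normal derivative of $f$ on $\p\Omega$ is H\"older-continuous on either side of $0$, and its one-sided limits are $0$ and $\pi$. For a suitable $b\ne0$, the Neumann data of $u_1-bf$ are therefore H\"older-continuous near $0$. By the Schauder estimates, $u_1-bf$ is $C^1$ up to the boundary near $0$. It follows that
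\begin{equation}\label{eq:log}
|\nabla u_1|=|b|\,|\log r|+O(1).
\end{equation}

On the other hand, \eqref{eq:bdryexp} can be differentiated on closed subcones. If $V_\mu=0$ for all $0<\mu<1$, then $\nabla u_1$ is bounded on these subcones. Otherwise let $\mu\in(0,1)$ be the least degree with $V_\mu\neq0$. Then $|\nabla u_1|$ is comparable to $r^{\mu-1}$ along some ray. Both alternatives contradict \eqref{eq:log}.
\end{proof}

\section{Appendix}\label{sec:app}

We show that Theorem \ref{thm2} fails for some analytic currents. Divide the square $[0,2]^2$ into four triangles, and define $\sigma$, $u$ and $v$ by the following table.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
vertices&$\sigma$&$u$&$v$\\ \hline
$(0,0),(1,0),(0,1)$&$\frac72$&$\frac12x_1$&$\frac74x_2$\\
$(1,0),(2,0),(2,2)$&$\frac23$&$\frac32x_1-1$&$x_2$\\
$(0,1),(0,2),(2,2)$&$\frac14$&$x_1$&$\frac14x_2+\frac32$\\
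$(1,0),(0,1),(2,2)$&$\frac32$&$\frac56x_1+\frac13x_2-\frac13$&$-\frac12x_1+\frac54x_2+\frac12$
\end{tabular}
\end{center}

Extend these functions to $[-2,2]^2$ as follows: $\sigma$ is even in both variables, $u$ is odd in $x_1$ and even in $x_2$, and $v$ is even in $x_1$ and odd in $x_2$. Outside this square put $\sigma=1$, $u=x_1$ and $v=x_2$.

Comparing the values at the vertices shows that $u$ and $v$ are continuous on $\R^2$. On every piece,
\[
\sigma\p_1u=\p_2v,\qquad \sigma\p_2u=-\p_1v .
\]
Hence $\nabla\cdot(\sigma\nabla u)=0$ in $\R^2$. Let $\Omega$ be a disc containing $[-2,2]^2$, and take the real-analytic current $g=\nu_1$. Then $\sigma$ and the constant conductivity $1$ produce the same voltage $x_1$ on all of $\p\Omega$.

\end{document}
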